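\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\newcommand{\rt}{\widetilde r}
\newcommand{\ru}{\underline r}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\title[Radial Navier--Stokes--Korteweg Flows]{A Short Proof of Global Existence and Absence of Vacuum for Radial Navier--Stokes--Korteweg Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li, Qin and Zhu recently constructed global weak solutions of the compressible Navier--Stokes--Korteweg equations with constant viscosity and capillarity, for large radial data in two and three dimensions. They also showed that no vacuum ball opens in two dimensions. We give a short proof of both theorems. The density is bounded from below by one integral estimate for $\rho^{1-p}e^{p\phi/\beta}$, where $\phi$ is a potential of the momentum and $\beta$ is the longitudinal viscosity. This estimate replaces the maximum principles and the contradiction argument of the original proof. It also improves the two-dimensional bound $\rho\ge c|x|^\theta$ near the origin from $\theta>4$ to every $\theta>0$.
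\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Can a viscous compressible fluid that starts with positive density develop a vacuum? The question concerns the validity of the continuum model. It is also a main obstacle to an existence theory for large data, because the momentum equation degenerates where the density vanishes. We consider it for the Navier--Stokes--Korteweg equations \cite{DS} in $\R^n$, $n=2,3$:
\begin{equation}\label{nsk}
\begin{cases}
\rho_t+\dv(\rho U)=0,\\
(\rho U)_t+\dv(\rho U\otimes U)+\nabla P=\mu\Delta U+(\mu+\lambda)\nabla\dv U+\kappa\rho\nabla\Delta\rho.
\end{cases}
\end{equation}
Here $P=A\rho^\gamma$, and the constants satisfy $A>0$, $\gamma>1$, $\mu>0$, $\lambda+2\mu/n\ge0$ and $\kappa>0$. We set $m=n-1$, $r=|x|$, $\sigma(t)=\min\{1,t\}$ and
\[
G(z)=\frac{A}{\gamma-1}\big(z^\gamma-1-\gamma(z-1)\big),\qquad \psi(z)=zG(1/z).
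\]
The initial data are $(\rho_0,U_0)=(\rho_0(r),u_0(r)x/r)$, with
\begin{equation}\label{data}
\widetilde C^{-1}\le\rho_0\le\widetilde C,\qquad
\int_0^\infty\Big(\tfrac12\rho_0u_0^2+G(\rho_0)+|\rho_0-1|^2+|\rho_0'|^2\Big)r^m\dd r\le\widetilde C.
\end{equation}
The symbol $C_0\ge1$ denotes constants depending only on $\widetilde C,A,\gamma,\mu,\lambda,\kappa,n$. Any further dependence is displayed, as in $C(\eps,T)$, or declared in the proof concerned.

Without capillarity, Hoff--Smoller \cite{HS} excluded vacuum formation in one dimension. Radial weak solutions with large data were constructed by Hoff \cite{H}, Hoff--Jenssen \cite{HJ} and Chen--Huang--Zhu \cite{CHZ}. These constructions allow a vacuum ball around the origin.

With capillarity, global solutions near equilibrium go back to Hattori--Li \cite{HL} and Danchin--Desjardins \cite{DD}. Most results for large data require density-dependent coefficients and use the BD entropy or an effective velocity. See Bresch--Desjardins--Lin \cite{BDL}, Antonelli--Spirito \cite{AS}, Burtea--Haspot \cite{BH} and Huang--Meng--Zhang \cite{HMZ}. For constant coefficients the BD entropy is not coercive, even in one dimension \cite{GL,ABS}.

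Li--Qin--Zhu \cite{LQZ} overcame this difficulty for radial flows. Their proof is the only one we know, and our purpose is to give a simpler one. We use their notion of solution.

\begin{definition}\label{def}
A pair $(\rho,U)$ with $(\rho,U)(0)=(\rho_0,U_0)$ is a weak solution on $[0,T]$ if the following hold.
\begin{enumerate}
\item[(i)] There is a H\"older continuous function $\ru:[0,T]\to[0,C_0]$ with $\ru(0)=0$. It defines the fluid region $\mathcal F=\{(t,x):|x|>\ru(t)\}$.
\item[(ii)] $\rho-1\in L^\infty(0,T;H^1(\R^n))$, $\sqrt\rho\,U\in L^\infty(0,T;L^2(\R^n))$ and $\nabla U\in L^2((0,T)\times\R^n)$. The density is locally bounded in $\mathcal F$ and vanishes a.e.\ outside it. The pair $(U,\nabla\rho)$ is locally H\"older continuous in $\mathcal F\cap\{t>0\}$.
\item[(iii)] For all $t\in[0,T]$ and $\Phi\in C^1([0,T];C^1_c(\R^n))$,
\[
\Big[\int\rho\Phi\dd x\Big]_0^t=\int_0^t\!\!\int(\rho\Phi_t+\rho U\cdot\nabla\Phi)\dd x\dd s.
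\]
\item[(iv)] For all $t\in[0,T]$ and $\Phi\in C^1([0,T];C^2_c(\R^n;\R^n))$,
\begin{align*}
\Big[\int\rho U\cdot\Phi\dd x\Big]_0^t=\int_0^t\!\!\int\Big(&\rho U\cdot\Phi_t+(\rho U\otimes U-\mu\nabla U+\kappa\nabla\rho\otimes\nabla\rho):\nabla\Phi\\
&+\big(P-(\mu+\lambda)\dv U+\tfrac\kappa2|\nabla\rho|^2\big)\dv\Phi+\kappa\rho\nabla\rho\cdot\nabla\dv\Phi\Big)\dd x\dd s.
\end{align*}
\end{enumerate}
\end{definition}

The first theorem is the existence theorem of \cite{LQZ}, with all of its conclusions.

\begin{theorem}\label{main}
Let $n=2$ or $3$ and assume \eqref{data}. For every $T>0$ there is a weak solution $(\rho,U)=(\rho(t,r),u(t,r)x/r)$ on $[0,T]$ with the following properties.
\begin{enumerate}
\item[(a)] $\displaystyle\sup_{t\le T}\int(\rho|U|^2+G(\rho)+|\nabla\rho|^2)\dd x+\int_0^T\!\!\int|\nabla U|^2\dd x\dd t\le C_0$.
\item[(b)] There is a continuous function $\rt(t,y)$ on $[0,T]\times[0,\infty)$, strictly increasing in $y$, with $\rt(t,0)=\ru(t)$. For all $t\in[0,T]$ and $y>0$,
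\begin{gather*}
\int_{\ru(t)}^{\rt(t,y)}\rho\,r^m\dd r=y,\qquad \rt(t,y)=\rt_0(y)+\int_0^tu(s,\rt(s,y))\dd s,\\
ny\,\psi_-^{-1}(C_0/y)\le\rt(t,y)^n\le C_0(1+y).
\end{gather*}
Here $\int_0^{\rt_0(y)}\rho_0r^m\dd r=y$, and $\psi_-^{-1}$ is the inverse of $\psi|_{(0,1]}$. Moreover, $\ru'(t)=u(t,\ru(t))$ for a.e.\ $t$ with $\ru(t)>0$.
\item[(c)] Let $\eps\in(0,1)$ and $E(t)=\{|x|\ge\rt(t,\eps)\}$. There is $C=C(\eps,T)$ such that, for $y,y'\ge\eps$ and $t,t'\in[0,T]$,
\[
|\rt(t,y)-\rt(t,y')|\le C|y-y'|,\qquad|\rt(t,y)-\rt(t',y)|\le C|t^{3/4}-t'^{3/4}|.
\]
On $E(t)$ we have $C^{-1}\le\rho\le C$ and $|(U,\nabla\rho)|\le C\sigma^{-1/4}$. Furthermore,
\begin{align*}
&\sup_{t\le T}\int_{E(t)}\Big(|\rho-1|^2+\sigma\big|(|U|^2,|\nabla\rho|^2,\nabla U,\nabla^2\rho)\big|^2\Big)\dd x\\
&\quad+\int_0^T\!\!\int_{E(t)}\Big(\big|(\nabla U,\nabla^2\rho,\rho_t,|\nabla\rho|^2)\big|^2+\sigma\big|(U_t,\nabla\rho_t,\nabla^2U,\nabla^3\rho)\big|^2\Big)\dd x\dd t\le C.
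\end{align*}
Finally, for $0<t\le t'\le T$, the pair $V=(U,\nabla\rho)$ satisfies
\begin{align*}
\sigma(t)^{1/2}|V(t,x)-V(t,x')|&\le C|x-x'|^{1/2}&&\text{for }x,x'\in E(t),\\
\sigma(t)^{1/2}|V(t,x)-V(t',x)|&\le C|t-t'|^{1/4}&&\text{for }x\in\textstyle\bigcap_{t\le s\le t'}E(s).
\end{align*}
\end{enumerate}
\end{theorem}

The second theorem excludes the vacuum ball in the plane.

\begin{theorem}\label{novac}
If $n=2$, the solution constructed in Theorem \ref{main} has $\ru\equiv0$. For every $\theta>0$, $t\in[0,T]$ and $x\neq0$,
\[
C(\theta,T)^{-1}\min\{1,|x|\}^\theta\le\rho(t,x)\le C_0\Big(1+\log_+\frac1{|x|}\Big)^{1/2}.
\]
\end{theorem}

\begin{remark}
Theorem \ref{novac} contains the second theorem of \cite{LQZ}. There the exponent is $\theta=2p/(1-p)$ with $p\in(2/3,1)$, that is, $\theta>4$. We do not decide whether a vacuum ball can open when $n=3$.
\end{remark}

\begin{remark}
In \cite{LQZ} the density is controlled by three separate arguments: a maximum principle with nonlocal averages and an algebraic cancellation function, a momentum--impulse contradiction, and a second barrier argument. Here all three are replaced by Lemma \ref{key}, whose proof is an integration by parts. In addition, we take one limit instead of two and never transform the equations to Lagrangian coordinates. In two dimensions our proof needs no analysis of a defect measure.
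\end{remark}

\begin{remark}
Several ideas are borrowed. Approximation on annuli and localization in the mass variable come from \cite{H,HJ,CHZ}. Combining $\log\rho$ with a potential of the momentum is due to Kazhikhov--Shelukhin \cite{KS}; see also \cite{VK}. This combination, the sign of the geometric term in its equation, and a cross term like the one in \eqref{H} are all used in \cite{LQZ}. In \S\ref{s:defect}, the first two steps and the monotone quantity $\ru^{\,n+2}\int d\,r^m\dd r$ are also from \cite{LQZ}. Our contribution there is a shorter proof of the monotonicity, without defect measures for the velocity. No result of \cite{LQZ} is assumed.
\end{remark}

In \S\ref{s:ref} we rewrite the equations and describe the method. The a priori estimates are proved in \S\ref{s:est} and used in \S\ref{s:ann} to solve the problem on annuli. Theorem \ref{main} is proved in \S\ref{s:lim} and Theorem \ref{novac} in \S\ref{s:2d}. The Appendix states the standard tools that we quote.

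\section{Reformulation and Main Strategy}\label{s:ref}

Let $\beta=2\mu+\lambda>0$. Integrals in $r$ are taken with respect to $r^m\dd r$ unless a differential is written, and $\|\cdot\|$ is the corresponding $L^2$ norm. For a function $f(t,r)$ we write
\[
\dv f=f_r+\frac{mf}r,\qquad Lf=(\dv f)_r,\qquad \dot f=f_t+uf_r.
\]
We also set $q=\rho_r$, $D=\dv u$ and $K=\rho\dv q-\frac12q^2$.

\subsection{Reformulation}
For radial flows, \eqref{nsk} reads
\begin{equation}\label{rad}
\dot\rho+\rho D=0,\qquad\rho\dot u+P_r=\beta D_r+\kappa\rho Lq.
\end{equation}
Since $\rho Lq=K_r-mq^2/r$, the momentum equation can be written as
\begin{equation}\label{mom}
(\rho u)_t+\Pi_r+\frac mr(\rho u^2+\kappa q^2)=0,\qquad\Pi=\rho u^2+P-\beta D-\kappa K.
\end{equation}

Differentiating the continuity equation in $r$, we find that $W=(u,q)^\top$ solves
\begin{equation}\label{sys}
W_t=B\,LW+F,\qquad
B=\begin{pmatrix}\beta/\rho&\kappa\\-\rho&0\end{pmatrix},\qquad
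F=-\begin{pmatrix}uu_r+P'(\rho)q/\rho\\ qD+(uq)_r\end{pmatrix}.
\end{equation}
This system is parabolic. Indeed,
\begin{equation}\label{H}
H=\begin{pmatrix}\rho&\delta_0\\\delta_0&\kappa\end{pmatrix}
\quad\text{satisfies}\quad
HBz\cdot z=(\beta-\delta_0\rho)z_1^2+\frac{\delta_0\beta}\rho z_1z_2+\delta_0\kappa z_2^2.
\end{equation}
If $\rho$ ranges over a compact subset of $(0,\infty)$, a small constant $\delta_0>0$ makes both $Hz\cdot z$ and $HBz\cdot z$ uniformly positive definite.

Multiplying the second row of \eqref{sys} by $q$ gives
\[
(\tfrac12q^2)_t+\dv(\tfrac12q^2u+\rho qD)=KD+mq^2u/r.
\]
Together with \eqref{rad}, this yields the local energy identity
\begin{equation}\label{loc}
e_t+\dv\big((e+P-\beta D-\kappa K)u+\kappa\rho qD\big)+\beta D^2=0,\qquad e=\frac{\rho u^2}2+\frac P{\gamma-1}+\frac{\kappa q^2}2.
\end{equation}

For small $a>0$, we solve \eqref{rad} on $(a,b)$, where $b=1/a$, with
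\begin{equation}\label{bc}
u=q=0\quad\text{at }r=a,b,\qquad(\rho,u)(0)=(\rho_0^a,u_0^a).
\end{equation}
The data are smooth, $u_0^a$ and $(\rho_0^a)'$ have compact support in $(a,b)$, and \eqref{data} holds on $(a,b)$ with $C_0$ in place of $\widetilde C$. They converge to $(\rho_0,u_0)$ in $L^2_\loc(0,\infty)$. To obtain them, replace $\rho_0(r)$ by $\rho_0(\max\{r,2a\})$, cut off $\rho_0-1$ for $r>b/2$, restrict $u_0$ to $(2a,b/2)$, and mollify in $r$.

A \emph{strong solution} on $[0,\tau]$ is a solution of \eqref{rad}, \eqref{bc} with $\rho$ continuous and positive and
\begin{equation}\label{class}
W\in H^1(0,\tau;L^2(a,b))\cap L^2(0,\tau;H^2\cap H_0^1(a,b)).
\end{equation}
This regularity suffices for all the computations below.

\subsection{Main strategy}
Let $\phi_r=-\rho u$. In the equation for $\phi-\beta\log\rho$ the viscous term cancels, but the second-order term $-\kappa K$ remains. We do not try to control it pointwise. Instead we use the identity
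\[
-\int\rho^{1-p}K=-\big(p-\tfrac52\big)\int\rho^{1-p}q^2,
\]
which shows that capillarity has a favorable sign against large negative powers of $\rho$. This bounds $\rho$ from below. Higher regularity then follows from two energy estimates for \eqref{sys}.

As $a\to0$, only $q^2$ may fail to converge, and only in the closed vacuum ball. The defect is bounded in mass, and its mass times $\ru^{\,n+2}$ cannot increase. Since the ball starts with radius zero, the defect vanishes.

\section{Uniform A Priori Estimates}\label{s:est}

In this section $(\rho,u)$ is a strong solution on $[0,\tau]$ with $\tau\le T$. No constant depends on $\tau$, or on $a$ unless this is stated. We take $a$ so small that $b\ge r_1+2$, where $r_1\le C_0$ is fixed in \eqref{mass}.

\subsection{Basic energy estimate}

\begin{lemma}\label{energy}
We have
\begin{gather}
\sup_t\int(\rho u^2+G(\rho)+q^2)+\int_0^\tau\|D\|^2\dd t\le C_0,\label{en}\\
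\|D\|^2=\|u_r\|^2+m\|u/r\|^2,\qquad|u|\le r^{1-n/2}\|D\|.\label{ub}
\end{gather}
There is $r_0\in[1,C_0]$ such that
\begin{equation}\label{up}
|\rho-1|\le\tfrac12\quad(r\ge r_0),\qquad\rho^2\le C_0\Big(1+\int_r^{r_0}s^{-m}\dd s\Big)\quad(r\le r_0).
\end{equation}
\end{lemma}

\begin{proof}
Integrate \eqref{loc}. Since mass is conserved and $P/(\gamma-1)-G(\rho)$ is affine in $\rho$, we get \eqref{en}. The identity in \eqref{ub} is an integration by parts. The inequality follows from $r^mu=\int_a^rDs^m\dd s$.

On any unit interval in $[r_0,b]$, \eqref{en} gives $\min G(\rho)\le C_0r_0^{-m}$ and $\operatorname{osc}\rho\le C_0r_0^{-m/2}$. For large $r_0$ this proves the first part of \eqref{up}. The second follows by integrating $q$ over $[r,r_0]$ and using the Cauchy--Schwarz inequality.
\end{proof}

The mass function $M(t,r)=\int_a^r\rho s^m\dd s$ satisfies $\dot M=0$. By \eqref{up}, $\rho\le C_0(1+r^{-1/2})$ everywhere and $\rho\ge\frac12$ for $r\ge r_0$. Hence there are constants $M_0,r_1\in[1,C_0]$ such that
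\begin{equation}\label{mass}
M(t,r_0)\le M_0,\qquad M(t,r_1)\ge M_0+1,\qquad M(t,r)\le C_0r\quad(r\le r_1).
\end{equation}
In particular, for $\eps\in(0,1)$ we have $r\ge\eps/C_0$ and $\rho\le C(\eps)$ on $\{M\ge\eps\}$.

\subsection{Lower bound of the density}
Fix a smooth function $\chi(r)\in[0,1]$ equal to $1$ for $r\le r_1$ and to $0$ for $r\ge r_1+1$. Define
\begin{equation}\label{phi}
\phi(t,r)=\int_r^b\chi\rho u\dd s,\qquad\text{so that}\qquad\phi^2\le C_0\int_r^{r_1+1}\rho s^{-m}\dd s\quad(r\le r_1).
\end{equation}

\begin{lemma}\label{key}
Let $p\ge3$ and $f=\rho^{1-p}e^{p\phi/\beta}$. Let $\eta=\eta_0(M)$, where $\eta_0$ is smooth and vanishes on $[M_0+1,\infty)$. Then
\begin{equation}\label{keyineq}
\frac{\mathrm d}{\mathrm dt}\int\eta^2f\le C(p)\int f\Big(\eta^2\big(1+\|D\|+P+\rho^4u^2\big)+\eta_0'(M)^2r^{2m}\rho^4\Big).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{mass}, $\eta$ is supported in $r\le r_1$. There \eqref{mom} gives
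\[
\phi_t=\Pi+\Theta(t)-m\int_r^b\chi(\rho u^2+\kappa q^2)\frac{\mathrm ds}s,\qquad\Theta=\int_{r_1}^{r_1+1}\chi'\Pi\dd s.
\]
After one integration by parts in the term $\chi'\rho q_r$, Lemma \ref{energy} shows that $|\Theta|\le C_0(1+\|D\|)$. Since $u\phi_r=-\rho u^2$ and $\dot\rho=-\rho D$,
\[
(\partial_t+u\partial_r)(\phi-\beta\log\rho)\le P+\Theta-\kappa K.
\]
Now $f/\rho=\exp\big(\frac p\beta(\phi-\beta\log\rho)\big)$ and $\dot\eta=0$, so
\[
\frac{\mathrm d}{\mathrm dt}\int\eta^2f\le\frac p\beta\int\eta^2f\,(P+\Theta-\kappa K).
\]
Integrating by parts, with $q=0$ on the boundary, we obtain
\begin{align*}
-\int\eta^2fK&=\int q\,(\eta^2f\rho)_r+\frac12\int\eta^2fq^2\\
&=\int f\Big(-\big(p-\tfrac52\big)\eta^2q^2-\frac p\beta\eta^2\rho^2uq+2\eta\,\eta_0'(M)r^m\rho^2q\Big).
\end{align*}
Since $p-\frac52\ge\frac12$, Young's inequality gives \eqref{keyineq}.
\end{proof}

\begin{lemma}\label{lower}
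For $\eps\in(0,1)$ we have $\rho\ge C(\eps,T)^{-1}$ on $\{M\ge\eps\}$. Also $\rho\ge C(a,T)^{-1}$ on all of $(a,b)$.
\end{lemma}

\begin{proof}
Here $C=C(\eps,T)$. Take $p=4$, with $\eta_0=0$ on $[0,\eps/2]$ and $\eta_0=1$ on $[\eps,M_0]$. On $\{\eps/2\le M\le M_0+1\}$ the quantities $r$, $1/r$, $\rho$, $|\phi|$ and $\rho^4f=\rho e^{4\phi/\beta}$ are bounded, and $|u|\le C\|D\|$. Thus \eqref{keyineq} gives
\begin{equation}\label{gron}
\frac{\mathrm d}{\mathrm dt}\int\eta^2f\le C(1+\|D\|^2)\Big(1+\int\eta^2f\Big).
\end{equation}
The integral is bounded at $t=0$. By Gronwall's inequality and \eqref{en}, $\int\eta^2\rho^{-3}\le C$.

If $M(t,r)\ge\eps$ and $r<r_0$, then $\eta=1$ on $[r,r_0]$. Hence
\[
\rho(t,r)^{-1/2}\le\sqrt2+\frac12\int_r^{r_0}\rho^{-3/2}|q|\dd s\le C.
\]
For $r\ge r_0$ use \eqref{up}. To prove the last assertion, repeat the argument with $\eta_0=1$ on $[0,M_0]$, using $r\ge a$.
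\end{proof}

\subsection{Higher-order estimates}
Let $\|\cdot\|_\eps$ denote the $L^2$ norm over $\{r:M(t,r)\ge\eps\}$.

\begin{lemma}\label{high}
For $\eps\in(0,1)$,
\begin{equation}\label{hi}
\sup_t\big(\|W\|_\eps^2+\sigma\|W_r\|_\eps^2\big)+\int_0^\tau\Big(\|W_r\|_\eps^2+\sigma\|W_t\|_\eps^2+\sigma\|W_{rr}\|_\eps^2\Big)\dd t\le C(\eps,T).
\end{equation}
Moreover, the norm of $W$ in \eqref{class} is at most $C(a,T)$.
\end{lemma}

\begin{proof}
The constants $c,C>0$ depend on $\eps$ and $T$. On $S=\{M\ge\eps/2\}$ we have $r\ge c$ and $c\le\rho\le C$. So $\|W\|_{\eps/2}\le C$, and we can fix $\delta_0$ in \eqref{H}.

Let $\eta=\eta_0(M)\in[0,1]$, with $\eta_0$ smooth, zero on $[0,\eps/2]$ and one on $[\eps,\infty)$. Then $|\eta_r|\le C$, $|\eta_{rr}|\le C(1+|q|)$ and $\eta_t=-u\eta_r$. The function $Y=\eta W$ is supported in $S$ and solves
\[
Y_t=B\,LY+g,\qquad g=\eta F+\eta_tW-B(\eta_r\dv W+\eta_rW_r+\eta_{rr}W).
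\]
The function $g$ vanishes outside $S$. On $S$,
\begin{gather*}
|\eta W_r|+|\dv Y|\le C(|Y_r|+|W|),\qquad|\rho_t|\le C(|W_r|+|W|+|W|^2),\\
|g|\le C(1+|W|)(|Y_r|+|W|)+C|W_r|.
\end{gather*}
Also $\|Y_r\|\le\|\dv Y\|$, as in \eqref{ub}, and $\|Y\|_\infty^2\le C\|Y\|\,\|Y_r\|\le C\|Y_r\|$.

\textbf{1.} Multiply the equation by $HY$ and integrate. Using $|W_r||Y|=|\eta W_r||W|$, we get
\begin{align*}
\frac{\mathrm d}{\mathrm dt}\int HY\cdot Y+c\|\dv Y\|^2
&\le C\int\big(|g|+|\rho_t||Y|+|q||\dv Y|\big)|Y|\\
&\le C\int_S\Big((|Y_r|+|W|)\,|W|\,(1+|Y|)+|W|^2|Y|^2\Big)\\
&\le C(1+\|Y_r\|)^{3/2}.
\end{align*}
Hence $\int_0^\tau\|\dv Y\|^2\dd t\le C$, and so $\int_0^\tau\|W_r\|_\eps^2\dd t\le C$. The same result for $\eps/2$ shows that $\Lambda=1+\|W_r\|^2_{\eps/2}$ satisfies $\int_0^\tau\Lambda\dd t\le C$.

\textbf{2.} Let $J=\int H\dv Y\cdot\dv Y$, which is comparable to $\|\dv Y\|^2$. Sobolev's inequality gives
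\[
\|W\|_{L^\infty(S)}^2+\|\rho_t\|_{\eps/2}^2\le C\Lambda,\qquad\|g\|^2\le C\Lambda(1+J),\qquad\|\dv Y\|_\infty\le C(J^{1/2}+\|LY\|).
\]
For $Y$ in the class \eqref{class}, smoothing in time justifies the identity
\[
\tfrac12J'=-\int HY_t\cdot LY-\int H_rY_t\cdot\dv Y+\frac12\int H_t\dv Y\cdot\dv Y.
\]
Substitute $Y_t=B\,LY+g$ and use $|H_r|\le|q|$ and $|H_t|\le|\rho_t|$. This gives
\[
\tfrac12J'+c\|LY\|^2\le C\|g\|\,\|LY\|+C(\Lambda J)^{1/2}\big(\|LY\|+\|g\|+J^{1/2}\big).
\]
By Young's inequality,
\[
J'+c\|LY\|^2\le C\Lambda(1+J).
\]
Multiply by $\sigma$. Since $\int_0^\tau(J+\Lambda)\dd t\le C$, Gronwall's inequality bounds $\sigma J$ and $\int_0^\tau\sigma\|LY\|^2\dd t$. The equation then bounds $\int_0^\tau\sigma\|Y_t\|^2\dd t$. As $Y=W$ on $\{M\ge\eps\}$, this proves \eqref{hi}.

For the last assertion take $\eta=1$ and $S=(a,b)$, let the constants depend on $a$, and omit the weight $\sigma$.
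\end{proof}

\section{Global Solutions on Annuli}\label{s:ann}

\begin{lemma}\label{annulus}
For small $a$, problem \eqref{rad}, \eqref{bc} has a strong solution $(\rho^a,u^a)$ on $[0,T]$.
\end{lemma}

\begin{proof}
Given $q\in H_0^1(a,b)$, let $\rho[q]$ be the primitive of $q$ with $\int\rho[q]=\int\rho_0^a$. With $\rho=\rho[q]$, system \eqref{sys} is a closed equation for $W$. Its second row says that $\rho_t+\dv(\rho u)$ is independent of $r$. This quantity has integral zero, so it vanishes. Thus solving \eqref{sys} solves \eqref{rad}.

We apply Lemma \ref{A1} to $\R^2$-valued functions, with
\[
X_0=L^2,\qquad X_1=H^2\cap H_0^1,\qquad X_*=H_0^1,\qquad O=\{W\in X_*:\min\rho[q]>0\}.
\]
The maps $W\mapsto-B(\rho[q])L$ and $W\mapsto F$ are locally Lipschitz on $O$. Fix a point of $O$, and give $X_0$ the equivalent inner product $\int HY\cdot Z$. Then $-BL$ is the operator associated with the bounded form $\int\dv Y\cdot\dv((HB)^\top Z)$ on $H_0^1$. By \eqref{H} this form satisfies G\aa rding's inequality. Hence $BL$ generates an analytic semigroup, and its domain is $X_1$ because $HB$ is invertible. A local solution therefore exists.

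Suppose that its maximal existence time is $T_*\le T$. By Lemma \ref{high}, $W$ belongs to \eqref{class} with $\tau=T_*$, so $W(t)$ converges in $H_0^1$ as $t\uparrow T_*$. By Lemma \ref{lower} the limit lies in $O$. The solution then extends beyond $T_*$, a contradiction.
\end{proof}

\section{Global Weak Solutions Including the Origin}\label{s:lim}

We now let $a\to0$, passing to subsequences without comment. We extend $u^a$ by zero outside $(a,b)$.

\subsection{Convergence and particle paths}
Locally in $r>0$, the densities $\rho^a$ are bounded in $L^\infty_tH^1_r$, and $\rho^a_t=-\dv(\rho^au^a)$ is bounded in $L^\infty_tH^{-1}_r$. By Lemmas \ref{energy} and \ref{A2},
\[
\rho^a\to\rho\ \text{ locally uniformly in }[0,T]\times(0,\infty),\qquad(u^a_r,u^a/r)\rightharpoonup(u_r,u/r)\ \text{ in }L^2(r^m\dd r\dd t).
\]
The bounds \eqref{up} pass to the limit, and $M^a\to M=\int_0^r\rho s^m\dd s$ locally uniformly. The identity $r^mu=\int_0^rDs^m\dd s$ also passes to the limit, so $|u|\le r^{1-n/2}\|D\|$ for a.e.\ $t$. Define
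\[
R(t)=\ru(t)=\max\{r\ge0:M(t,r)=0\},\qquad\mathcal F=\{M>0\}=\{r>R(t)\}.
\]

For small $a$, each compact subset of $\{M\ge\eps\}$ lies in $\{M^a\ge\eps/2\}$. Therefore $C(\eps,T)^{-1}\le\rho\le C(\eps,T)$ on $\{M\ge\eps\}$. In particular, $\rho>0$ in $\mathcal F$, while $\rho=0$ for $0<r\le R(t)$. Lemmas \ref{high} and \ref{A2}, applied on rectangles, give
\begin{equation}\label{conv}
W^a\to W=(u,q)\quad\text{locally uniformly in }\mathcal F\cap\{t>0\}.
\end{equation}
We set $u(0)=u_0$. By lower semicontinuity, \eqref{en} and \eqref{hi} hold for the limit.

\begin{lemma}\label{paths}
The limit satisfies {\rm(i), (ii)} of Definition \ref{def} and {\rm(a)--(c)} of Theorem \ref{main}. Moreover, $R^{n/2}\in H^1(0,T)$.
\end{lemma}

\begin{proof}
\textbf{1. Regularity.} Since $r^m\rho$ and $r^mu$ tend to zero as $r\to0$, the distributions $\nabla\rho$ and $\nabla U$ have no singular part at the origin. Thus \eqref{en} and $|\nabla U|^2=u_r^2+mu^2/r^2$ give (a). By \eqref{up} and the bound on $G(\rho)$, we also have $\|\rho-1\|\le C_0$.

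Let $C=C(\eps,T)$. On $\{M\ge\eps\}$, \eqref{hi} and Sobolev's inequality give
\[
|W|\le C\sigma^{-1/4},\qquad\int_{M\ge\eps}|W|^4\le C\sigma^{-1/2},\qquad|W(t,r)-W(t,r')|\le C\sigma^{-1/2}|r-r'|^{1/2}.
\]
Suppose that $t<t'$ and $[t,t']\times\{r\}\subset\{M\ge\eps\}$. Compare $W(t,r)$ and $W(t',r)$ with their averages over $[r,r+h]$, and use the bound on $W_t$. This gives
\[
|W(t,r)-W(t',r)|\le C\sigma(t)^{-1/2}\big(h^{1/2}+h^{-1/2}|t-t'|^{1/2}\big).
\]
Choose $h=|t-t'|^{1/2}$. Since $r\ge C^{-1}$ in this region and $\rho_t=-\rho D-uq$, all the estimates on $\rho$ and $U$ in (c) follow. So does (ii).

\textbf{2. Particle paths.} Let $\rt(t,\cdot)$ be the inverse of $M(t,\cdot):[R(t),\infty)\to[0,\infty)$. For $y>0$ it is continuous in $t$, and $\rt(0,y)=\rt_0(y)$. By \eqref{conv}, $M$ is $C^1$ in $\mathcal F\cap\{t>0\}$, with $M_t=-\rho ur^m$. Hence
\[
\partial_t\rt=u(t,\rt),\qquad\partial_y\rt=\big(\rho(t,\rt)\,\rt^{\,m}\big)^{-1}.
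\]
This gives the two identities in (b) and the estimates on $\rt$ in (c).

Next, $|\partial_t(\rt^{\,n/2})|\le\frac n2\|D\|$ for every $y>0$. Letting $y\to0$, we see that $R^{n/2}\in H^1(0,T)$, that $R$ is H\"older continuous, and that $\rt$ is continuous up to $y=0$. Also $R(0)=0$, because $\rho_0>0$. On compact intervals where $R>0$,
\[
|u(t,\rt)-u(t,R)|\le C\|u_r\|\,|\rt-R|^{1/2},
\]
with $C$ independent of $y$. So letting $y\to0$ in the integrated equation for $\rt$ gives $R'=u(t,R)$ a.e.\ on these intervals.

Finally, Jensen's inequality for $G$ on $(0,\rt)$ yields $y\,\psi\big(\rt^{\,n}/(ny)\big)\le C_0$. Since $\psi$ decreases on $(0,1]$ and $\psi(z)\ge Az-A\gamma/(\gamma-1)$, both bounds on $\rt^{\,n}$ follow. In particular, $R\le C_0$.
\end{proof}

Let $I$ be a compact interval in $(0,\infty)$. We will need
\begin{equation}\label{kin}
\sqrt{\rho^a}\,u^a\to\sqrt\rho\,u\ \text{ in }L^2((0,T)\times I),\qquad(\rho^au^a)(t)\to(\rho u)(t)\ \text{ in }L^1(I)\text{ for every }t.
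\end{equation}
By \eqref{en} and \eqref{ub}, the first sequence is bounded in $L^4((0,T)\times I)$ and the second in $L^2(I)$. In $\mathcal F$ both converge pointwise for $t>0$, by \eqref{conv}. Outside $\mathcal F$ they tend to zero in $L^2$, since $\rho^a\to0$ uniformly there. At $t=0$ the convergence holds by the choice of data. This proves \eqref{kin}.

\subsection{Strong convergence of the density gradient}\label{s:defect}
By \eqref{en}, we may assume that
\[
(q^a)^2r^m\dd r\overset{*}{\rightharpoonup}q^2r^m\dd r+\nu_t\quad\text{in the dual of }L^1(0,T;C_0(0,\infty)).
\]
The measures $\nu_t$ have mass at most $C_0$. They are nonnegative because $q^a\rightharpoonup q$. By \eqref{conv}, $\nu_t$ is concentrated on $(0,R(t)]$ for a.e.\ $t$.

Let $\Phi$ have compact support in $(0,T)\times(0,\infty)$, with $\Phi,\Phi_r,\Phi_{rr}$ continuous and $\Phi_t\in L^2$. Test \eqref{mom} with $\Phi$ and use \eqref{kin}. In the limit,
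\begin{equation}\label{limmom}
\begin{split}
\iint\Big(\rho u\Phi_t+\rho u^2\Phi_r+(P-\beta D)\dv\Phi+\kappa\rho qL\Phi+\frac\kappa2q^2\Big(3\Phi_r+\frac{m\Phi}r\Big)\Big)&\\
+\frac\kappa2\iint\Big(3\Phi_r+\frac{m\Phi}r\Big)\dd\nu_t\dd t&=0.
\end{split}
\end{equation}
Double integrals without differentials are taken with respect to $r^m\dd r\dd t$. Fix a smooth function $\omega:\R\to[0,1]$ that vanishes on $(-\infty,-2]$ and equals $1$ on $[-1,\infty)$.

\begin{lemma}\label{defect}
We have $\nu_t=0$ for a.e.\ $t$. Consequently, $q^a\to q$ in $L^2((0,T)\times I)$ for every compact interval $I\subset(0,\infty)$.
\end{lemma}

\begin{proof}
It suffices to consider one component $(t_0,t_1)$ of $\{t\in(0,T):R(t)>0\}$. We have $R(t_0)=0$ and $R\in H^1_\loc(t_0,t_1)$. Put
\[
\mathcal V=\{t_0<t<t_1,\ 0<r<R(t)\},
\]
and fix $0\le\vartheta\in C_c^\infty(t_0,t_1)$. Constants may depend on $\vartheta$ and on the solution.

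\textbf{1. The interface carries no defect.} In \eqref{limmom} take
\[
\Phi=\vartheta(t)\,h\,\chi_1\Big(\frac{r-R(t)}h\Big),\qquad\chi_1\in C_c^\infty(-1,1),\quad\chi_1'(0)=1.
\]
This function is supported in $|r-R|<h$. It satisfies $|\Phi|\le Ch$, $|\Phi_r|\le C$, $|\Phi_t|\le C(1+|R'|)$ and $|L\Phi|\le C/h$. Since $\rho=0$ for $r\le R$,
\[
\frac1h\int_{R-h}^{R+h}\rho|q|\dd r\le\frac1h\Big(\int_R^{R+h}|q|\dd r\Big)^2\le\int_R^{R+h}q^2\dd r.
\]
By dominated convergence, the first line of \eqref{limmom} tends to zero as $h\to0$. The second tends to $\frac{3\kappa}2\int\vartheta\,\nu_t(\{R(t)\})\dd t$. Hence $\nu_t(\{R(t)\})=0$ for a.e.\ $t$.

\textbf{2. The defect has a square integrable density.} In $\mathcal V$ only two terms of \eqref{limmom} survive, and neither contains $\Phi_t$. So for a.e.\ $t$,
\begin{equation}\label{vac}
\frac\kappa2\int\Big(3\Phi_r+\frac{m\Phi}r\Big)\dd\nu_t=\beta\int D\dv\Phi\qquad\text{for all }\Phi\in C_c^1(0,R(t)).
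\end{equation}
Define the distribution $d$ on $(0,R(t))$ by $\nu_t=d\,r^m\dd r$. With $\alpha=2m/3$ and $k=2\beta/(3\kappa)$, equation \eqref{vac} says that $d_r+\alpha d/r=kD_r$. Its solutions are
\[
d=kD+k\alpha r^{-\alpha}\int_r^Rs^{\alpha-1}D\dd s+\ell(t)r^{-\alpha}.
\]
Since $m-2\alpha>-1$, the function $r^{-\alpha}$ belongs to $L^2((0,R);r^m\dd r)$. For the same reason, Lemma \ref{A3} bounds the middle term in this space by $C\|D\|$. The bound on the mass of $\nu_t$ now gives $|\ell|\le C(1+\|D\|)$. Therefore
\begin{equation}\label{dL2}
\|d\|_{L^2((0,R);r^m\mathrm dr)}\le C(1+\|D\|)\quad\text{for a.e. }t\in\supp\vartheta.
\end{equation}

\textbf{3. The energy identity in the vacuum.} Since $K=\dv(\rho q)-\frac32q^2$, identity \eqref{loc} can be written as
\begin{equation}\label{loc2}
e_t+\dv\big(2\kappa q^2u-\beta Du+\Sigma-\kappa\dv(\rho qu)\big)+\beta D^2=0,
\end{equation}
where $\Sigma=\frac12\rho u^3+\frac\gamma{\gamma-1}Pu+\kappa\rho q(u_r+D)$.

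Locally in $r>0$, $u^a$ is bounded in $L^2_tL^\infty_r$. Thus $e^a$ is locally bounded in $L^\infty_tL^1_r$, and \eqref{loc2} shows that $e^a_t$ is locally bounded in $L^1_tH^{-3}_r$. In one dimension, $L^1$ embeds compactly in $H^{-1}$ on bounded intervals. By Lemma \ref{A2}, $e^a$ is locally compact in $L^2_tH^{-1}_r$.

On compact subsets of $\mathcal V$ we have $\rho^a\to0$ uniformly. Hence $\Sigma^a$ and $\rho^aq^au^a$ tend to zero there in $L^1$, and $e^a-\frac\kappa2(q^a)^2$ tends to zero in $L^2_tL^1_r$. Since $u^a\rightharpoonup u$ locally in $L^2_tH^1_r$, it follows that $(q^a)^2u^a\to du$ in the sense of distributions on $\mathcal V$.

For $\delta\in(0,1)$, set
\[
\xi(s)=\omega\big(\delta\log(s(1-s))\big)\in C_c^\infty(0,1),\qquad\Psi=\vartheta R^{n+2}\xi(r/R),\qquad c=R'/R.
\]
Testing \eqref{loc2} with $\Psi$, we obtain as $a\to0$
\[
\frac\kappa2\iint d\,(\Psi_t+4u\Psi_r)=\beta\iint D^a\dv(u^a\Psi)+o(1).
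\]
Taking $\Phi=cr\Psi$ in \eqref{vac} and using $D^a\rightharpoonup D$, we obtain
\[
\frac\kappa2\iint d\,c\,\big((n+2)\Psi+3r\Psi_r\big)=\beta\iint D^a\dv(cr\Psi)+o(1).
\]
Put $w^a=u^a-cr$ and $w=u-cr$, and subtract the second identity from the first. We have
\[
\Psi_t=\vartheta'R^{n+2}\xi+(n+2)c\Psi-cr\Psi_r,\qquad D^a=\dv w^a+nc,\qquad\int\dv(w^a\Psi)=0.
\]
The result is therefore
\begin{equation}\label{mono}
\frac\kappa2\iint d\,\vartheta'R^{n+2}\xi
=\beta\iint\Psi(\dv w^a)^2+\beta\iint w^a\Psi_r\dv w^a-2\kappa\iint d\,w\Psi_r+o(1).
\end{equation}

\textbf{4. Monotonicity.} Norms in this step are taken over $t\in\supp\vartheta$ and $0<r<R(t)$, and $C$ is independent of $a$ and $\delta$. The functions $w^a_r$ and $w^a/r$ are bounded in $L^2$. Since $u(t,R)=R'=cR$,
\[
|w^a(t,R)|\le|u^a-u|(t,R+h)+Ch^{1/2}\big(\|u^a_r(t)\|_{L^2(a,b)}+\|u_r(t)\|_{L^2(0,\infty)}\big).
\]
Let $a\to0$ using \eqref{conv}, and then let $h\to0$. This shows that $w^a(\cdot,R)\to0$ in $L^2(\supp\vartheta)$.

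The choice of $\xi$ gives $|\Psi_r|\le C\delta/\min\{r,R-r\}$. On $(0,R/2)$ we use the bound on $w^a/r$. On $(R/2,R)$ we apply Lemma \ref{A3} to $w^a-w^a(t,R)$. Together these give
\[
\|w\Psi_r\|_{L^2}\le\limsup_{a\to0}\|w^a\Psi_r\|_{L^2}\le C\delta.
\]
The first term on the right of \eqref{mono} is nonnegative. By \eqref{dL2}, the next two are $O(\delta)+o(1)$. Let $a\to0$ and then $\delta\to0$, so that $\xi\to1$. We conclude that
\[
\int\vartheta'N\dd t\ge0,\qquad N(t)=R(t)^{n+2}\,\nu_t\big((0,R(t))\big).
\]
Since $\vartheta\ge0$ was arbitrary, $N$ agrees a.e.\ with a nonincreasing function. But $0\le N\le C_0R^{n+2}$, which tends to zero as $t\downarrow t_0$. Hence $N=0$, and Step 1 gives $\nu_t=0$. Weak convergence together with convergence of the norms now gives the strong convergence of $q^a$.
\end{proof}

\subsection{Weak forms of the Cauchy problem}

\begin{proof}[Proof of Theorem \ref{main}]
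By Lemma \ref{paths}, only (iii) and (iv) remain. The approximate solutions satisfy both for test functions supported in their annuli. By \eqref{kin} and Lemma \ref{defect}, the limit satisfies both for test functions supported away from the origin.

Now let $\Phi$ be general. In (iv) its even part contributes zero to every term, since $\rho$ is even and $U$ is odd in $x$. So in (iv) we may assume that $\Phi$ is odd, and then $|\Phi|\le C|x|$.

Use $\zeta\Phi$ as test function, where $\zeta=\omega(\delta\log r)$. With $h=e^{-1/\delta}$, the derivatives of $\zeta$ are supported in $h^2\le r\le h$. They satisfy $r|\nabla\zeta|+r^2|\nabla^2\zeta|\le C\delta$. In both dimensions, \eqref{up} gives
\[
\delta^2\int_{h^2}^h\frac{\rho^2}{r^2}\,r^m\dd r\le C_0.
\]
Let $\delta\to0$. The terms with no derivative on $\zeta$ converge by dominated convergence. The others are $O(\delta)$, except those arising from $\rho U\cdot\nabla(\zeta\Phi)$ in (iii) and from $\rho\nabla\rho\cdot\nabla\dv(\zeta\Phi)$ in (iv). These are bounded by
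\[
C\delta\int_0^T\!\!\int_{h^2<|x|<h}\frac\rho{|x|}\big(|U|+|\nabla\rho|\big)\dd x\dd t\le C\int_0^T\|(U,\nabla\rho)\|_{L^2(|x|<h)}\dd t,
\]
which tends to zero. This proves (iii) and (iv).
\end{proof}

\section{Non-Formation of Vacuum States in Two Spatial Dimensions}\label{s:2d}

In the plane, Lemma \ref{key} can be used without a cutoff near the origin.

\begin{proof}[Proof of Theorem \ref{novac}]
The upper bound is \eqref{up}. For the lower bound we work with $(\rho^a,u^a)$ and drop the superscript. Let $p=3+3/\theta$, and let $C=C(\theta,T)$ be independent of $a$.

By \eqref{ub}, \eqref{up} and \eqref{phi}, for $r\le r_1$ we have
\[
|u|\le\|D\|,\qquad\rho\le C_0\Big(1+\log\frac{r_1}r\Big)^{1/2},\qquad|\phi|\le C_0\Big(1+\log\frac{r_1}r\Big)^{3/4}.
\]
Since $3/4<1$, it follows that
\begin{equation}\label{sub}
(1+\rho)^{\gamma+4}e^{p|\phi|/\beta}\le C/r\qquad(r\le r_1).
\end{equation}
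The right side is integrable with respect to $r\dd r$ on $(0,r_1)$.

Apply Lemma \ref{key} with $\eta_0=1$ on $[0,M_0]$. The three remaining terms are estimated as follows.
\begin{itemize}
\item Where $\rho\le1$, we have $P+\rho^4u^2\le A+\|D\|^2$.
\item Where $\rho>1$, \eqref{sub} gives $f\,(P+\rho^4u^2)\le C(1+\|D\|^2)/r$.
\item The term containing $\eta_0'$ is supported in $r_0\le r\le r_1$, where it is bounded.
\end{itemize}
Thus \eqref{gron} holds. At $t=0$ we have $f\le C/r$ by \eqref{sub}. Gronwall's inequality gives $\int_a^{r_0}f\,s\dd s\le C$. Using \eqref{sub} once more, we get
\[
\int_r^{r_0}\rho^{1-p}s\dd s\le C/r\qquad(a<r\le r_0).
\]
With $j=(p-3)/2=3/(2\theta)$, the Cauchy--Schwarz inequality yields
\[
\rho(t,r)^{-j}\le2^j+j\int_r^{r_0}\rho^{(1-p)/2}|q|\dd s\le2^j+\frac jr\Big(\frac Cr\Big)^{1/2}\|q\|\le Cr^{-3/2}.
\]
Hence $\rho\ge C^{-1}r^\theta$ for $r\le r_0$, while $\rho\ge\frac12$ for $r\ge r_0$. These bounds pass to the locally uniform limit. In particular, $M(t,r)>0$ for all $r>0$, which means that $\ru\equiv0$.
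\end{proof}

\begin{remark}
This proof does not use \S\ref{s:defect}. Since it shows that $R\equiv0$, Lemma \ref{defect} is immediate when $n=2$.
\end{remark}

\appendix
\section{Some Basic Lemmas}

The first lemma is the theorem of Cl\'ement--Li \cite{CL}, in the form of \cite[Theorem 2.1 and Remark 2.3]{KPW} with $p=2$ and no time weight. Its hypothesis of maximal $L^2$ regularity holds for generators of analytic semigroups on Hilbert spaces, by de Simon \cite{dS}.

\begin{lemma}\label{A1}
Let $X_1\subset X_0$ be densely embedded Hilbert spaces, and let $O$ be open in $X_*=(X_0,X_1)_{1/2,2}$. Let $(\mathcal A,F):O\to\mathcal L(X_1,X_0)\times X_0$ be locally Lipschitz. Suppose that $W_0\in O$ and that $-\mathcal A(W_0)$, with domain $X_1$, generates an analytic semigroup on $X_0$. Then, for some $\tau>0$, the problem
\[
W'+\mathcal A(W)W=F(W),\qquad W(0)=W_0
\]
has a unique solution in $H^1(0,\tau;X_0)\cap L^2(0,\tau;X_1)\cap C([0,\tau];O)$.
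\end{lemma}

We also use the standard embedding $H^1(0,\tau;X_0)\cap L^2(0,\tau;X_1)\subset C([0,\tau];X_*)$. The second lemma is \cite[Corollary 4]{S}.

\begin{lemma}\label{A2}
Let $X\subset X'\subset X''$ be Banach spaces, the first embedding being compact. Consider a family bounded in $L^\infty(0,T;X)$ whose time derivatives are bounded in $L^s(0,T;X'')$. It is relatively compact in $L^2(0,T;X')$ if $s=1$, and in $C([0,T];X')$ if $s>1$.
\end{lemma}

The last lemma records two forms of Hardy's inequality.

\begin{lemma}\label{A3}
For $j>-1$ and $R>0$,
\[
\int_0^Rr^j\Big(\int_r^Rg\dd s\Big)^2\dd r\le\frac4{(j+1)^2}\int_0^Rr^{j+2}g^2\dd r,\qquad
\int_{R/2}^R\frac{|g(r)-g(R)|^2}{(R-r)^2}\dd r\le4\int_{R/2}^R|g'|^2\dd r.
\]
\end{lemma}

\end{document}
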